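\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\FF}{\mathbb F}
\newcommand{\sA}{\mathcal A}\newcommand{\sB}{\mathcal B}\newcommand{\sC}{\mathcal C}
\newcommand{\sD}{\mathcal D}\newcommand{\sF}{\mathcal F}\newcommand{\sS}{\mathcal S}
\newcommand{\bc}{\mathbf c}\newcommand{\bs}{\mathbf s}
\newcommand{\tc}{\tilde{\mathbf c}}\newcommand{\ts}{\tilde{\mathbf s}}
\newcommand{\btd}{\hfill$\blacktriangledown$}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Herm}{Herm}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Optimal Packings in Grassmannian Spaces\\ without the Hadamard Conjecture}

\bigskip
{\bf ABSTRACT}
\end{center}
Packings of $(m-1)(m+2)$ half-dimensional subspaces of $\RR^m$ that meet the orthoplex bound are constructed for every multiple $m$ of 8, and for all but finitely many multiples of 4. Their complex analogues are constructed for every multiple of 4. These packings are optimal and as large as the bound permits. Earlier constructions required $m$ to be a power of 2 or depended on the existence of Hadamard matrices.

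\section{Introduction}

This paper concerns packings of $m/2$-dimensional subspaces of $\RR^m$ that meet the orthoplex bound with the largest possible number of subspaces. Shor and Sloane \cite{SS} found such packings when $m$ is a power of 2 (see also \cite{BH}). They form the case $k=i-1$ of Theorem~1 of Calderbank, Hardin, Rains, Shor and Sloane \cite{CHRSS}, the only case of that theorem shown there to be optimal. The widest extension known to us is due to Koc\'ak and Niepel \cite{KN}: a Hadamard matrix of order $4l$ gives such a packing in $\RR^{8l}$, and a complex one in $\CC^{4l}$. Hadamard matrices are known for all multiples of 4 below 2396, but their existence in general is open \cite{EKLO}.

Theorem~1 removes the Hadamard hypothesis from both results of \cite{KN}. Theorem~2 treats the real dimensions $m\equiv4\pmod 8$, which that construction does not reach. Together they cover every multiple of 4 outside the range $2396\le m<10^{15}$, and every multiple of 8 inside it. We do not settle the remaining even dimensions, but in those Theorem~3 gives optimal packings that are only $m-2$ subspaces short of the bound. Table~I lists some parameters.

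Let $G(m,n)$ and $G_\CC(m,n)$ be the spaces of $n$-dimensional subspaces, or {\em planes}, of $\RR^m$ and $\CC^m$. As in \cite{CHS}, planes $P,Q$ with orthogonal projections $\Pi_P,\Pi_Q$ are at distance $d$, where
\begin{equation}\label{dist}
d^2=n-\tr\Pi_P\Pi_Q .
\end{equation}
A packing is {\em optimal} if no packing with the same number of planes has a larger minimal distance. Put $D=(m-1)(m+2)/2$ in the real case and $D=m^2-1$ in the complex case. For $n=m/2$ the orthoplex bound says that a packing of $N>D+1$ planes has minimal distance satisfying
\begin{equation}\label{orth}
d^2\le m/4,
\end{equation}
and that equality forces $N\le 2D$ (\cite{CHS}, Cor.~5.3; \cite{BH}, Section~2). We call a packing of $2D$ planes with $d^2=m/4$ a {\em full orthoplex}. Every subset of it with more than $D+1$ planes is optimal.

\section{The algebraic framework}

Let $\Sym_0(m)$ and $\Herm_0(m)$ be the real vector spaces of traceless real symmetric and traceless Hermitian matrices, with inner product $\tr ST$. By an {\em involution} we mean a self-adjoint matrix with square $I$. A subspace is {\em good} if it has an orthogonal basis of involutions. An orthogonal sum of good spaces is good.

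A traceless involution $S$ defines two planes of dimension $m/2$, with projections $(I\pm S)/2$. By (\ref{dist}) these have $d^2=m/2$, while planes coming from orthogonal involutions have $d^2=m/4$. So we obtain a full orthoplex once $\Sym_0(m)$, or $\Herm_0(m)$, is shown to be good.

A {\em pair} will mean two anticommuting involutions. They are necessarily traceless and orthogonal. We write
$$X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad J=XZ,\quad Y=iJ,\quad
\widehat M=\begin{pmatrix}0&M\\M^*&0\end{pmatrix}.$$
If $M,K$ are unitary and $K^*=-K$, then $(\widehat M,\widehat{MK})$ is a pair. We also need the six involutions
\begin{align*}
A_+&=X\otimes I,& B_+&=X\otimes X,& C_+&=I\otimes X,\\
A_-&=X\otimes Z,& B_-&=J\otimes J,& C_-&=Z\otimes X .
\end{align*}
Above the diagonal, $A_\pm$ has entries $1,\pm1$ in positions $13,24$. The same holds for $B_\pm$ in positions $14,23$, and for $C_\pm$ in positions $12,34$. Two of the six matrices anticommute if they differ in both letter and sign.

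The next three lemmas assemble involutions from small blocks by known methods. One-factorizations were combined with Hadamard matrices in \cite{KN}, which contains the complex half of Lemma~3(a), and with Fourier matrices in \cite{GL}. Lemma~2 is modelled on the phase-point operators of \cite{W}.

\paragraph{Lemma 1.}{\em Let $V_1,\dots,V_h$ be mutually orthogonal spaces of equal dimension, and let $(S_a,T_a)$ be a pair on $V_a$.

{\rm(a)} The $S_a,T_a$ span a good space of operators on $V_1\oplus\dots\oplus V_h$.

{\rm(b)} If $S_0$ is an involution on a further space $V_0$ of half that dimension, then $S_0$ and the $S_a,T_a$ span a good space of operators on $V_0\oplus\dots\oplus V_h$.}

\paragraph{Proof.} For $|z|=1$ the matrix $S_a(z)=(\re z)S_a+(\im z)T_a$ is an involution, and $\tr S_a(z)S_a(z')=\dim V_a\cdot\re(z\bar z')$. For (a) take the $2h$ involutions $\bigoplus_aS_a(\epsilon\zeta^{a\nu})$, where $\zeta=e^{2\pi i/h}$, $\nu\in\ZZ_h$ and $\epsilon\in\{1,i\}$. For (b) take the $2h+1$ involutions $S_0\oplus\bigoplus_aS_a(\zeta^{a\nu})$, where $\zeta=e^{2\pi i/(2h+1)}$ and $\nu\in\ZZ_{2h+1}$. These are orthogonal because $1+2\sum_{a=1}^h\re\zeta^{a\nu}=0$ for $\nu\ne0$. \btd

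\paragraph{Lemma 2.}{\em Let $V=\bigoplus_{j\in\ZZ_r}V_j$, with $r$ odd and the $V_j$ of equal dimension. Suppose we are given $g$ orthogonal involutions on each $V_j$, and for each two-element set $\{j,j'\}$ we are given $g$ mutually orthogonal pairs on $V_j\oplus V_{j'}$ that interchange the two summands. Then the span of all these operators is good.}

\paragraph{Proof.} For each $a\in\ZZ_r$, apply Lemma~1(b) $g$ times to $V_a$ and the spaces $V_{a+t}\oplus V_{a-t}$, $1\le t\le(r-1)/2$. Each set $\{j,j'\}$ occurs for exactly one $a$. \btd

\paragraph{Lemma 3.}{\em {\rm(a)} If $4\mid m$ and a Hadamard matrix of order $m$ exists, then $\Sym_0(m)$ and $\Herm_0(m)$ are good.

{\rm(b)} If $m$ is even and $\Herm_0(m)$ is good, then so are $\Herm_0(2m)$ and $\Sym_0(2m)$.}

\paragraph{Proof.} Recall that the edges of a complete graph of even order can be partitioned into perfect matchings.

(a) The nonconstant rows of a normalized Hadamard matrix show that the traceless diagonal matrices form a good space. In the complex case, apply Lemma~1(a) to each matching in a partition of $K_m$, with the pair $(X,Y)$ on every edge. In the real case, group the coordinates in twos and partition $K_{m/2}$. On each edge of one matching use $(A_+,B_-)$, $(B_+,C_-)$, $(C_+,A_-)$. On all other edges use $(\widehat I,\widehat J)$ and $(\widehat X,\widehat Z)$.

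(b) For $\Herm_0(2m)$, adjoin $I$ to the given basis, take tensor products with $I,X,Y,Z$, and discard the identity. For $\Sym_0(2m)$, identify $\CC^m$ with $\RR^{2m}$. The orthogonal complement of $\Herm_0(m)$ in $\Sym_0(2m)$ consists of the symmetric matrices whose $2\times2$ blocks are combinations of $X$ and $Z$. Apply Lemma~1(a) to the diagonal blocks with the pair $(X,Z)$, and to each matching in a partition of $K_m$ with the pair $(\widehat X,\widehat Z)$. \btd

\section{The diagonal blocks}

The Hadamard matrix in Lemma~3 serves only to span the diagonal. We replace it by a Fourier decomposition of the diagonal $2\times2$ blocks. Its pieces will be completed to involutions by borrowing off-diagonal entries.

In Sections 3--5 we take $m=4r$ with $r\ge3$ odd, and put $\omega=e^{2\pi i/r}$. The ambient space is $\FF^4\otimes\FF^r$, where $\FF=\RR$ or $\CC$ and the second factor has basis $e_j$, $j\in\ZZ_r$. We call $\FF^4\otimes e_j$ the $j$th {\em site}, and fix the splitting $\FF^4=\FF^2\oplus\FF^2$. A {\em frame} is an orthonormal basis $f_1,\dots,f_4$ of $\RR^4$ in which $f_1,f_2$ span the first summand.

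A sextuple of angles $(\theta_1,\dots,\theta_6)$ is {\em admissible} if
\begin{equation}\label{adm}
\frac{\theta_l}{2\pi}\in\Bigl[\frac13,\frac37\Bigr]\quad(l=1,2,4,5),\qquad
\frac{\theta_l}{2\pi}\in\Bigl[0,\frac1{30}\Bigr]\quad(l=3,6).
\end{equation}
Let $W$ be the six-dimensional space of complex symmetric $4\times4$ matrices that preserve both summands, with inner product $\tr v^*v'$.

\paragraph{Lemma 4.}{\em For each admissible sextuple there are real numbers $a_1,\dots,a_6$ and an orthogonal basis $v_1,\dots,v_6$ of $W$ such that, in a suitable frame depending on $l$,}
\begin{equation}\label{vl}
v_l=\operatorname{diag}\bigl(e^{ia_l},\ e^{-ia_l},\ -e^{i(a_l-\theta_l)},\ -e^{-i(a_l-\theta_l)}\bigr).
\end{equation}

\paragraph{Proof.} First let $l=1,2,3$, and put $s_l=\sin(\theta_l/2)$, $c_l=\cos(\theta_l/2)$. Then $0.049<c_1^2,c_2^2\le1/4$ and $s_3^2<0.011$. We look for angles $\psi_l$ such that the vectors $x=(s_l\cos\psi_l)$ and $y=(c_l\sin\psi_l)$ in $\RR^3$ satisfy
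\begin{equation}\label{xy}
|x|^2=|y|^2=\tfrac12,\qquad x\cdot y=0 .
\end{equation}
The two norm conditions are linear in $u_l=\cos^2\psi_l$, so they define a convex subset $K$ of $[0,1]^3$.

The set $K$ contains a point with $u_1=0$. Indeed, let $u_3$ run from 0 to 1 and put $u_2=(\frac12-s_3^2u_3)/s_2^2\in[0,\frac23]$, so that $|x|^2=\frac12$. Then $|y|^2$ starts above $\frac12$ and ends at a value at most $c_1^2+c_2^2\le\frac12$. In the same way $K$ contains a point with $u_2=0$.

Consider the continuous function $\gamma=|x_1y_1|-|x_2y_2|+|x_3y_3|$ on $K$. At the second point $\gamma\ge0$. At the first point $x_1=0$, $x_2^2>0.489$ and $y_2^2\ge c_2^2/3>0.016$, so
$$x_2^2y_2^2>0.0078>0.011/2\ge x_3^2y_3^2$$
and $\gamma<0$. Hence $\gamma$ vanishes somewhere on $K$. Taking $\psi_1,\psi_3\in[0,\pi/2]$ and $\psi_2\in[-\pi/2,0]$ there gives (\ref{xy}).

Put $a_l=\psi_l-(\pi-\theta_l)/2$ and $b_l=a_l+\pi-\theta_l$. By (\ref{xy}), the vectors $\alpha=(\cos a_l)=x+y$ and $\beta=(\cos b_l)=x-y$ are orthonormal. Complete them by a vector $\eta$ to an orthonormal basis of $\RR^3$. Then the three vectors $(\alpha_l,\beta_l,\eta_l)$ are also orthonormal. Repeat all this for $l=4,5,6$, and define
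$$(g_l;\,g_l')=\begin{cases}
(\alpha_l,\ \beta_l,\ \eta_l;\ \ \beta_l,\ \alpha_l,\ \eta_l),&l=1,2,3,\\
(\alpha_l,\ -\beta_l,\ \eta_l;\ \ \beta_l,\ -\alpha_l,\ -\eta_l),&l=4,5,6.
\end{cases}$$
These six vectors in $\RR^6$ are mutually orthogonal. Let $\Phi(p,q,q')=pI+i(qX+q'Z)$. This map doubles inner products, so the matrices $v_l=\Phi(g_l)\oplus\Phi(g_l')$ form an orthogonal basis of $W$.

Since $g_l$ is a unit vector with first coordinate $\cos a_l$, we have $\Phi(g_l)=(\cos a_l)I+i(\sin a_l)T$ for a real traceless involution $T$. So $\Phi(g_l)$ has real orthonormal eigenvectors with eigenvalues $e^{\pm ia_l}$. Likewise $\Phi(g_l')$ has real orthonormal eigenvectors with eigenvalues $e^{\pm ib_l}$. This is (\ref{vl}). \btd

\medskip
Let $\sD$ be the space of traceless real symmetric matrices that preserve both summands of every site. For a {\em frequency} $k$ with $1\le k\le(r-1)/2$ and for $v\in W$, put
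$$\sF_k(v)=\Bigl\{\sum_j\re(z\omega^{kj}v)\otimes e_je_j^t\ :\ z\in\CC\Bigr\},$$
the real part being taken entrywise. Choose one basis from Lemma~4 for each $k$. By Fourier expansion in $j$,
\begin{equation}\label{D}
\sD=\sD_0\oplus\bigoplus_{k\ge1}\bigoplus_{l=1}^6\sF_k(v_l)
\end{equation}
is an orthogonal sum. The constant part $\sD_0$ is good, since it is spanned by $I\oplus(-I)$, $X\oplus(\pm X)$ and $Z\oplus(\pm Z)$, repeated on all sites.

We say that a sextuple {\em fits $k$ with steps} $t_1,\dots,t_6\in\ZZ_r$ if $\omega^{kt_l}=e^{i\theta_l}$ for all $l$.

\paragraph{Lemma 5.}{\em Let $1\le k\le(r-1)/2$. Each of the two intervals in {\rm(\ref{adm})} contains the fractional part of $kt/r$ for more than $r/30$ values of $t\in\ZZ_r$.}

\paragraph{Proof.} Let $\rho\ge3$ be the order of $k$ in $\ZZ_r$. Each multiple of $1/\rho$ in $[0,1)$ occurs $r/\rho$ times as a fractional part. The second interval contains $\lfloor\rho/30\rfloor+1$ of these multiples. The first contains at least $\max(1,\lfloor2\rho/21\rfloor)>\rho/21$ of them; for $\rho=3,5,7,9$ use $\frac13,\frac25,\frac37,\frac39$. \btd

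\medskip
We now describe the entries to be borrowed. Fix a frame and a frequency $0\le k\le(r-1)/2$. For $p\ne q$, let $L(p,q;t)$ be the space of real symmetric matrices whose only nonzero entries join $f_p\otimes e_j$ to $f_q\otimes e_{j+t}$, with values $\re(z\omega^{kj})$ for some $z\in\CC$. Thus $L(p,q;t)=L(q,p;-t)$. Put
\begin{align*}
\sA(t)&=L(1,3;t)\oplus L(2,4;-t),\\
\sB(u)&=L(1,4;u)\oplus L(2,3;-u),\\
\sC(\delta,\delta')&=L(1,2;\delta)\oplus L(3,4;\delta').
\end{align*}
When $k=0$, each of these is spanned by two orthogonal signed permutation matrices and is good. For $t\ne0$ the space
\begin{equation}\label{S}
\sS_k(t)=\sA(t)\oplus\sA(-t)\oplus\sB(t)\oplus\sB(-t)
\end{equation}
does not depend on the frame. It is the frequency $k$ part of the entries that join the first summand of site $j$ to the second summands of sites $j\pm t$.

Now let $k\ge1$. The {\em $(t,u)$-coordinates} are obtained by renaming $f_p\otimes e_{j+o_p}$ as $(p,j)$, where $(o_1,o_2,o_3,o_4)=(0,\,u+t,\,t,\,u)$. Let $4\times4$ matrices act on the index $p$. For any fixed $\phi$, let $\bc$ and $\bs$ multiply $(p,j)$ by the cosine and the sine of $2\pi kj/r+\phi$. Then
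\begin{equation}\label{tri}
\begin{gathered}
\sA(t)=\langle A_\pm\bc,A_\pm\bs\rangle,\qquad \sB(u)=\langle B_\pm\bc,B_\pm\bs\rangle,\\
\sC(u+t,u-t)=\langle C_\pm\bc,C_\pm\bs\rangle .
\end{gathered}
\end{equation}

Next suppose that $v$ has the form (\ref{vl}) in this frame, with parameters $a$ and $\theta$, and that $\omega^{kt}=e^{i\theta}$. Define $\tc,\ts$ like $\bc,\bs$, but with $\phi=a$ for $p=1,3$ and $\phi=-a$ for $p=2,4$. In the $(t,-t)$-coordinates, an element of $\sF_k(v)$ is diagonal, with entries
$$\re(z\omega^{kj}e^{ia}),\quad\re(z\omega^{kj}e^{-ia}),\quad-\re(z\omega^{kj}e^{ia}),\quad-\re(z\omega^{kj}e^{-ia})$$
at $(1,j),\dots,(4,j)$. Therefore
\begin{equation}\label{F}
\sF_k(v)=\langle(Z\otimes I)\tc,\ (Z\otimes I)\ts\rangle .
\end{equation}
The matrices $\tc,\ts$ commute with every $M\otimes I$ and $M\otimes Z$.

Since $2k\not\equiv0\pmod r$, for each $p$ the sum over $j$ of cosine times sine is 0, and the sum of either square is $r/2$. It follows that the spanning sets in (\ref{tri}) and (\ref{F}), and the similar sets below, are orthogonal. If $(\Gamma,\Gamma')$ is a pair commuting with $\bc$ and $\bs$, then $\Gamma\bc\pm\Gamma'\bs$ are orthogonal involutions, and the same holds for $\tc,\ts$. We call $\{\Gamma\bc,\Gamma'\bs\}$, or $\{\Gamma\tc,\Gamma'\ts\}$, a {\em couple}. A space is good if it has an orthogonal basis that splits into couples.

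\section{The construction in dimensions divisible by 8}

\paragraph{Theorem 1.}{\em For every multiple $m$ of $4$ there is a packing of $2(m^2-1)$ planes in $G_\CC(m,m/2)$ with $d^2=m/4$. For every multiple $m$ of $8$ there is a packing of $(m-1)(m+2)$ planes in $G(m,m/2)$ with $d^2=m/4$. These packings are optimal, and no plane can be added without decreasing $d$.}

\paragraph{Proof.} By Lemma~3(b) it is enough to show that $\Herm_0(4r)$ is good for odd $r$. For $r\le89$ this follows from Lemma~3(a), since Hadamard matrices of all orders $4r\le356$ are known \cite{EKLO}. Let $r\ge91$.

By Lemma~5, for each $k\ge1$ at least four values of $t$ belong to each interval in (\ref{adm}). Those for the first interval are nonzero, and none is the negative of a value for either interval. Among those for the second interval there are two nonzero values that are not negatives of each other. So some admissible sextuple fits $k$ with nonzero steps satisfying $t_l\ne\pm t_{l'}$ for $l\ne l'$. Use these sextuples in (\ref{D}).

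Let $\sA^\CC,\sB^\CC,\sS_k^\CC$ be the Hermitian versions of the spaces above, in which the entries have the form $\re(z\omega^{kj})+i\re(z'\omega^{kj})$. Then $\Herm_0(4r)$ is the orthogonal sum of $\sD$, the spaces $\sS_k^\CC(t)$ with $0\le k\le(r-1)/2$ and $1\le t\le(r-1)/2$, and a remainder.

The remainder is spanned by the following operators, where $M$ runs through $I,J,X,Z$:
\begin{itemize}
\item on each site, the ten involutions $Y\oplus(\pm Y)$, $\widehat M$ and $\widehat{iM}$;
\item between any two sites, the eight pairs $(\widehat U,\widehat{iU})$ with $U=M\oplus(\pm M)$.
\end{itemize}
Apply Lemma~1(a) to the pairs $(Y\oplus(-Y),\widehat I)$ on the $r$ sites, and Lemma~2 with $g=8$ to the rest. This shows that the remainder is good.

For $k=0$, the space $\sA^\CC(t)$ has as a basis the four involutions $X\otimes I$, $Y\otimes I$, $X\otimes Z$, $Y\otimes Z$, written in the $(t,-t)$-coordinates. For $k\ge1$ and any $a$, it has as an orthogonal basis the products of these four with $\tc$ and with $\ts$. That basis splits into couples, because $X$ and $Y$ anticommute. So $\sA^\CC(t)$ is good. Interchanging $f_3$ and $f_4$ shows that $\sB^\CC(t)$ is good, and hence so is $\sS_k^\CC(t)$.

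It remains to absorb the spaces $\sF_k(v_l)$. We attach $\sF_k(v_l)$ to $\sS_k^\CC(t_l)$. By the choice of steps, no $\sS_k^\CC(t)$ is used twice. Decompose $\sS_k^\CC(t_l)$ as in (\ref{S}), using the frame of $v_l$. By (\ref{F}), the space $\sF_k(v_l)\oplus\sA^\CC(t_l)$ is spanned by the five couples
\begin{gather*}
\{(Z\otimes I)\tc,(X\otimes I)\ts\},\quad\{(X\otimes I)\tc,(Y\otimes I)\ts\},\quad\{(Y\otimes I)\tc,(Z\otimes I)\ts\},\\
\{(X\otimes Z)\tc,(Y\otimes Z)\ts\},\quad\{(Y\otimes Z)\tc,(X\otimes Z)\ts\}.
\end{gather*}
So it is good, as are the other three summands of $\sS_k^\CC(t_l)$. Thus $\Herm_0(4r)$ is good. The last assertion of the theorem follows from the orthoplex bound. \btd

\paragraph{Examples.} The first cases not covered by \cite{KN} and the known Hadamard matrices are $G_\CC(2396,1198)$ and $G(4792,2396)$.

\section{The construction in the other multiples of 4}

Over $\RR$ the matrix $Y$ is not available, and $\sF_k(v)$ absorbs only half of $\sA(t)$. The other half will be absorbed with the help of a space $\sC(\delta,\delta')$.

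\paragraph{Lemma 6.}{\em Fix a frame and a frequency $k\ge1$.

{\rm(a)} The space $\sA(t)\oplus\sB(u)$ is good for all $t,u$. The space $\sA(t)\oplus\sC(\delta,\delta')$ is good whenever $\delta-\delta'=2t$.

{\rm(b)} Let $v$ and $t$ be as in {\rm(\ref{F})}, and let $w\ne t$. Then
$$\sF_k(v)\oplus\sA(t)\oplus\sB(2w)\oplus\sA(w)\oplus\sC(3w,w)$$
is good.}

\paragraph{Proof.} (a) Use (\ref{tri}), with $u=\delta-t$ in the second case. Matrices that differ in letter and sign anticommute, so each basis splits into four couples.

(b) An element of $\sA(t)$ or $\sB(u)$ is described by two complex numbers $z_1,z_2$, one for each summand $L$. Call a subspace of the form $z_2=\lambda\bar z_1$, with $|\lambda|=1$, a {\em half}. Its orthogonal complement is the half with parameter $-\lambda$. Passing to other coordinates multiplies $z_1$ and $z_2$ by roots of unity, so halves remain halves. In the notation of (\ref{tri}), the half with $\lambda=e^{2i\phi}$ is $\langle A_+\bc,A_-\bs\rangle$ or $\langle B_+\bc,B_-\bs\rangle$ respectively.

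In the $(t,-t)$-coordinates let $H=\langle A_+\ts,A_-\tc\rangle\subset\sA(t)$. Its generators have $(z_1,z_2)=(-ie^{ia},-ie^{-ia})$ and $(e^{ia},-e^{-ia})$, so $H$ is the half with $\lambda=-1$. The space $\sF_k(v)\oplus H$ is spanned by the couples
$$\{(Z\otimes I)\tc,A_+\ts\},\qquad\{A_-\tc,(Z\otimes I)\ts\}.$$

In the $(t,2w)$-coordinates, the complement of $H$ in $\sA(t)$ is $\langle A_+\bc,A_-\bs\rangle$ for some $\phi$. Its sum with the half $H'=\langle B_+\bc,B_-\bs\rangle$ of $\sB(2w)$ is spanned by the couples
$$\{A_+\bc,B_-\bs\},\qquad\{B_+\bc,A_-\bs\}.$$

Finally, in the $(w,2w)$-coordinates, the complement of $H'$ in $\sB(2w)$ is $\langle B_+\bc,B_-\bs\rangle$ for a new value of $\phi$. Its sum with $\sA(w)\oplus\sC(3w,w)$ is spanned by the couples
$$\{B_+\bc,A_-\bs\},\ \ \{A_-\bc,C_+\bs\},\ \ \{C_+\bc,B_-\bs\},\ \ \{A_+\bc,C_-\bs\},\ \ \{C_-\bc,A_+\bs\}.$$
These three good spaces are orthogonal, and their sum is the required space. \btd

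\medskip
The spaces $\sC$ depend on the frame, so we shall reserve separate differences between sites for each frame. For this the number of frames must be small. Call $t\in\ZZ_r$ {\em short} if it is represented by an integer of absolute value at most $r/1000$.

\paragraph{Lemma 7.}{\em Let $r\ge10^4$. There is a list of at most $2\sqrt r\,(1+\log_2r)$ admissible sextuples with the following property. Every frequency $k\ge1$ is fitted by one of them, with steps that are not short and satisfy $t_l\ne\pm t_{l'}$ for $l\ne l'$.}

\paragraph{Proof.} Say that a sextuple {\em serves} $k$ if it fits $k$ with steps of this kind. Fix a divisor $\rho\ge3$ of $r$, and let $\Theta$ be the set of admissible sextuples of multiples of $2\pi/\rho$. Given $k$ of order $\rho$, choose $t_1,\dots,t_6$ independently, each uniformly among the values for which the fractional part of $kt_l/r$ lies in the required interval. The resulting sextuple is uniformly distributed on $\Theta$. By Lemma~5, the probability that some step is short, or that some $t_l=\pm t_{l'}$, is at most
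$$6\Bigl(\frac r{500}+1\Bigr)\frac{30}r+15\cdot\frac{60}r=0.36+\frac{1080}r<\frac12 .$$
So at least half the members of $\Theta$ serve $k$. By averaging, for any set of frequencies of order $\rho$, some member of $\Theta$ serves at least half of them. Repeating this, we serve all frequencies of order $\rho$ with at most $1+\log_2r$ sextuples. Finally, $r$ has at most $2\sqrt r$ divisors. \btd

\paragraph{Theorem 2.}{\em Let $m\equiv4\pmod8$. Suppose that $m\ge10^{15}$, or that a Hadamard matrix of order $m$ exists, as it does for $m<2396$. Then there is a packing of $(m-1)(m+2)$ planes in $G(m,m/2)$ with $d^2=m/4$. This packing is optimal, and no plane can be added without decreasing $d$.}

\paragraph{Proof.} The second case is Lemma~3(a). So let $m=4r$ with $r\ge2.5\cdot10^{14}$. Take the list from Lemma~7, and apply Lemma~4 once to each sextuple on it. This gives at most $12\sqrt r(1+\log_2r)<r/20000$ frames, counted with repetition. To each of them assign a different integer $w\equiv1\pmod6$ with $1\le w\le r/3000$. All the numbers $w,2w,3w$ so obtained are distinct and short.

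We split $\RR^4$ into two orthogonal 2-spaces in a way that depends on a difference $\delta$, where $1\le\delta\le(r-1)/2$. If $\delta$ is the number $w$ or $3w$ of some frame, we call $\delta$ {\em special} and use the splitting $\langle f_1,f_4\rangle\oplus\langle f_2,f_3\rangle$ in that frame. For all other $\delta$ we use the standard splitting. The $4\times4$ block joining sites $j$ and $j+\delta$ is the sum of a part that preserves the two summands of this splitting and a part that interchanges them.

Each preserving part is spanned by four pairs. In an orthonormal basis adapted to the splitting they are $(\widehat U,\widehat{U(J\oplus J)})$, with $U=I\oplus(\pm I)$ or $X\oplus(\pm X)$. On each site take the four involutions $\widehat I,\widehat J,\widehat X,\widehat Z$. By Lemma~2 with $g=4$, all these operators span a good space.

The orthogonal complement of this space in $\Sym_0(4r)$ is the sum of $\sD$ and the interchanging parts. For given $\delta$, the interchanging parts form the orthogonal sum of spaces $\mathcal T_k(\delta)$, $0\le k\le(r-1)/2$. If $\delta$ is not special then $\mathcal T_k(\delta)=\sS_k(\delta)$. If $\delta$ is special then, in the frame to which it belongs,
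$$\mathcal T_k(\delta)=\sA(\delta)\oplus\sC(\delta,-\delta)\oplus\sA(-\delta)\oplus\sC(-\delta,\delta).$$
Every $\mathcal T_k(\delta)$ is good. This is clear for $k=0$, and follows from Lemma~6(a) for $k\ge1$.

In (\ref{D}), use for each $k$ a sextuple from the list that serves it. It remains to absorb $\sF=\sF_k(v_l)$. Let $t=t_l$, and let $w$ be the number assigned to the frame of $v_l$. We attach $\sF$ to
$$\sS_k(t)\oplus\mathcal T_k(w)\oplus\sS_k(2w)\oplus\mathcal T_k(3w).$$
The steps are not short and are distinct up to sign, and the six frames have different numbers $w$. So neither $\pm t$ nor $2w$ is special, and no space is attached twice. In the frame of $v_l$, the sum of $\sF$ and the four attached spaces can be regrouped as
$$\sF\oplus\sA(t)\oplus\sB(2w)\oplus\sA(w)\oplus\sC(3w,w)$$
together with the six spaces
$$\begin{array}{ll}
\sA(2w)\oplus\sC(w,-3w),&\qquad\sA(-t)\oplus\sB(t),\\
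\sA(-2w)\oplus\sC(-w,3w),&\qquad\sA(3w)\oplus\sB(-t),\\
\sA(-w)\oplus\sC(-3w,-w),&\qquad\sA(-3w)\oplus\sB(-2w).
\end{array}$$
Note that each of $L(1,2;\delta)$ and $L(3,4;\delta)$, for $\delta=\pm w,\pm3w$, occurs exactly once. The first space is good by Lemma~6(b), and the other six are good by Lemma~6(a). Hence $\Sym_0(4r)$ is good. \btd

\paragraph{Examples.} The first new packings are 154 planes in $G(12,6)$ and 418 planes in $G(20,10)$. The constant $10^{15}$ has not been optimized.

\section{An optimal packing in every even dimension}

\paragraph{Theorem 3.}{\em For every even $m$ there is a packing of $m^2$ planes in $G(m,m/2)$ with $d^2=m/4$. It meets the orthoplex bound and is optimal.}

\paragraph{Proof.} Since $m^2>D+1$, it suffices to find $m^2/2$ orthogonal traceless involutions. If $8\mid m$, use Theorem~1. Otherwise $m=2r$ or $4r$ with $r$ odd, and we apply Lemma~2, which gives $gr^2$ involutions.

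For $m=2r$ take $g=2$, with $X,Z$ on each $V_j=\RR^2$ and the pairs $(\widehat I,\widehat J)$, $(\widehat X,\widehat Z)$ between them. For $m=4r$ take $g=8$. On each $V_j=\RR^4$ use $A_\pm$, $B_\pm$, $C_\pm$, $Z\otimes I$ and $I\otimes Z$. Between them use the pairs $(\widehat U,\widehat{U(J\otimes I)})$, where $U=I\otimes M$ or $X\otimes M$ and $M\in\{I,J,X,Z\}$. \btd

\section{A table}

Table~I lists some of the packings above. The column $2D$ gives the largest number of planes that the orthoplex bound allows at distance $d^2=m/4$.

\begin{center}
{\em Table~I.} Optimal packings of $N$ planes of dimension $m/2$

\medskip
\begin{tabular}{crrrrc}
field&$m$&$N$&$2D$&$d^2$&Theorem\\ \hline
$\RR$&6&36&40&$3/2$&3\\
$\RR$&10&100&108&$5/2$&3\\
$\RR$&12&154&154&3&2\\
$\RR$&14&196&208&$7/2$&3\\
$\RR$&20&418&418&5&2\\
$\RR$&28&810&810&7&2\\
$\RR$&2396&5740816&5743210&599&3\\
$\RR$&4792&22968054&22968054&1198&1\\
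$\CC$&2396&11481630&11481630&599&1
\end{tabular}
\end{center}

We expect a full orthoplex to exist in $G(m,m/2)$ for every multiple $m$ of 4. Theorems~1 and~2 prove this except for those $m\equiv4\pmod8$ below $10^{15}$ for which no Hadamard matrix is known, the smallest being 2396. For $m\equiv2\pmod4$, $m>2$, we have neither a construction of a full orthoplex nor a proof that none exists.

\end{document}
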